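# Exact Hölder regularity of the dimension staircase of the β-transformation with a hole at 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalle, Kong, Langeveld and Li proved that the dimension η(t) of the survivor set of the β-transformation with hole [0,t) is a Devil's staircase. We determine its local Hölder exponent at every point, for every β>1. Where η is not locally constant, the exponent is η(t), with one kind of exception: for countably many β there is a single point at which it is η(t)/2. We also compute the local dimension of the dimension bifurcation set and describe the plateaus of η for every β, and we prove joint continuity in (β,t).

## 1. Introduction

Fix β>1 and let $Tx=\beta x \bmod 1$ on $[0,1)$. For $0\le t<1$ put
$$K(t)=\{x: T^nx\ge t\ \ \forall n\ge0\},\qquad \eta(t)=\dim_H K(t),\qquad \tau=\min\{t:\eta(t)=0\}.$$
Up to a countable set, $K(t)$ is the survivor set of [KKLL]. The two bifurcation sets are
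$$E=\{t:t\in K(t)\}\ \supset\ B=\{t:\eta(t')<\eta(t)\ \ \forall t'>t\}.$$
Let $S\subset[0,\tau]$ be the set of points at which η is not locally constant.

For a bounded integer sequence $x=x_1x_2\ldots$ write $x(r)=\sum_{i\ge1}x_ir^i$ and $\pi(x)=x(1/\beta)$. Sequences are ordered lexicographically, and σ is the shift. The words $w^\pm$ arise from $w$ by adding ±1 to its last digit. Let α be the quasi-greedy β-expansion of 1, and put
$$t^*=\inf_{n\ge 0}\pi(\sigma^n\alpha).$$
For Lebesgue almost every β one has $t^*=0$ [Sch].

The *local Hölder exponent* of η at $t$ is the supremum of those γ≥0 for which η is γ-Hölder on some neighbourhood of $t$.

### Previous results

* Theorem 1 of [KKLL] states that for $1<\beta\le2$ the function η is a Devil's staircase and $E$ is a null set of dimension 1. It extends work of Urbański [U]. For general β, and for the value of τ, see Allaart and Kong [AK1].
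* Allaart and Kong [AK2] proved $\dim_H(E\cap[t,1))=\eta(t)$ for all β. *When α is eventually periodic*, they also computed the local dimension of $B$ and determined the plateaus of η. Sun and Li [SL] describe entropy plateaus of two-branch Lorenz maps by renormalization.
* For *integer* β, Carminati and Tiozzo [CT] proved that the local and pointwise Hölder exponents at $t\in S$ equal η(t).
* A general theorem of Bandtlow and Rugh [BR] gives the lower bound $\eta(t)\log\beta/(p\,\Xi)$ for the Hölder exponent. Here $\Xi\ge\log\beta$ is an expansion constant and $p$ is the order of a pole of a resolvent. They give numerical evidence that $p$ cannot be omitted for general holes.
* Kuang, Li and Xiao [KLX, Theorem 1.2] state the lower bound η(t) for $1<\beta<2$, under a hypothesis on the tails of α. We read this hypothesis as $t\le t^*$, since as printed it forces $t=0$. Example 10 shows that, on this reading, the resonant points defined below must be excluded.

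### New results

For sequences $a,b$ over an alphabet $\{0,\dots,M\}$ let
$$X(a,b)=\{x: a\le\sigma^nx\le b\ \ \forall n\ge0\}.$$
Call $(a,b)$ *admissible* if $a,b\in X(a,b)$.

**Definition.** A point $t\in(0,\tau)$ is *resonant* if there are words $u,v$ such that

* (R1) $\alpha=v^+u^\infty$, $t=\pi(u^-v^\infty)$, and $(u^-v^\infty,\alpha)$ is admissible;
* (R2) $z=\beta^{-\eta(t)}$ satisfies $z^{|u|}+z^{|v|}=1$ and $v^\infty(z)-u^\infty(z)=1$.

Put $\mu(t)=2$ if $t$ is resonant and $\mu(t)=1$ otherwise.

**Theorem A.** *Let β>1.*

1. *There is at most one resonant point, and there is none unless α is eventually periodic. A resonant point lies in $S\setminus\{t^*,\tau\}$. Infinitely many $\beta\in(1,2)$ have one.*
2. *Let $J\subset[0,\tau)$ be a compact interval and $\mu=\max_{t\in J}\mu(t)$. There is $C$ such that*
$$0\le\eta(s)-\eta(t)\le C(t-s)^{\eta(s)/\mu}\qquad(s<t\text{ in }J).$$
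3. *For $t=0$ and for every $t\in S\setminus\{t^*,\tau\}$,*
$$0<\limsup_{s\to t}\frac{|\eta(s)-\eta(t)|}{|s-t|^{\eta(t)/\mu(t)}}<\infty .$$
4. *At every $t\in S$ the local Hölder exponent of η equals $\eta(t)/\mu(t)$.*

We do not claim the pointwise statement (3) at τ, or at $t^*$ when $t^*>0$. Statement (4) has no exceptions.

**Theorem B.** *Let β>1 and $0\le t_0<t_1<1$ with $\eta(t_0)>\eta(t_1)$. Then*
$$\dim_H(B\cap[t_0,t_1])=\dim_H(E\cap[t_0,t_1])=\eta(t_0).$$

In particular $\dim_H(B\cap[t,1))=\eta(t)$ for all β and $t$. This strengthens [AK2, Theorem 1.1] from $E$ to the smaller set $B$. Theorem B also removes the periodicity hypothesis from [AK2, Theorem 1.3(ii)]. It gives the left local dimension as well, wherever η is not locally constant on the left.

Following [AK2], call a primitive word $u\ne0$ *β-Lyndon* if $u^\infty\le\sigma^nu^\infty<\alpha$ for all $n$. Put $\hat b_u=\alpha$ if $\sigma^n\alpha>u^\infty$ for all $n$. Otherwise put $\hat b_u=(\alpha_1\ldots\alpha_m^-)^\infty$, where $m$ is least with $\sigma^m\alpha\le u^\infty$. Let $I_u=[\pi(u^-\hat b_u),\pi(u^\infty)]$.

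**Theorem C.** *For every β>1, the nondegenerate level sets of η are $[\tau,1)$ and the maximal intervals among the $I_u$ contained in $[0,\tau)$.*

This description was proved in [AK2, Theorem 1.4] for eventually periodic α.

**Theorem D.** *The function $(\beta,t)\mapsto\dim_HK_\beta(t)$ is continuous on $(1,\infty)\times[0,1)$.*

This answers a question raised in the introduction of the current arXiv version of [AK1]. Related continuity theorems appear in [R] and [LM].

**Method and credit.** Kneading determinants and constant-slope models go back to Parry [P2] and Milnor and Thurston [MT]. For Lorenz maps see [GH] and [BSV]. Obtaining Hölder bounds from the motion of a zero is the approach of [CT]. Glendinning and Hall [GH] observed that kneading invariants of Lorenz maps can have double zeros.

Our main new step is Proposition 5, which decides exactly when the leading zero is multiple. It combines Parry's invariant density [P1] and an argument of Li and Yorke [LY] with the inequality of Lemma 4. Lemma 3 removes the need for any assumption on the orbit of 1.

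## 2. Kneading determinants

For an admissible pair put
$$z(a,b)=e^{-h(X(a,b))},$$
where $h$ is topological entropy. For any pair of sequences put
$$D_{a,b}(r)=1+a(r)-b(r).$$

**Lemma 1.** *Let $(a,b)$ be admissible and $z=z(a,b)$. Then $D_{a,b}$ has no zero in the disc $|r|<z$. If $z<1$, then $D_{a,b}(z)=0$, and $x\mapsto x(z)$ is nondecreasing on $X(a,b)$.*

*Proof.* Let $N_n$ be the number of words of length $n$ of $X=X(a,b)$. For $x\in X$ let $\rho_n(x)$ count those smaller than $x_1\ldots x_n$. Thus $N_0=1$ and $\rho_0=0$.

If $d$ is a digit and $w$ is a word of $X$ of length $n-1$, then $dw$ is a word of $X$ exactly when $a_1\ldots a_n\le dw\le b_1\ldots b_n$. In the equality cases this uses $a,b\in X$. Hence
$$\rho_n(x)=(x_1-a_1)N_{n-1}+\rho_{n-1}(\sigma x)-\rho_{n-1}(\sigma a).$$
By induction, $\rho_n(y)-\rho_n(x)=\sum_{i=1}^n(y_i-x_i)N_{n-i}$. With $N(r)=\sum N_nr^n$, this gives
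$$\sum_n\big(\rho_n(y)-\rho_n(x)\big)r^n=N(r)\big(y(r)-x(r)\big)\qquad(|r|<z).$$
So $x\le y$ implies $x(r)\le y(r)$ for $0<r<z$, and we may let $r\uparrow z$.

Since $\rho_n(b)-\rho_n(a)=N_n-1$, we also get $N(r)D_{a,b}(r)=1/(1-r)$. Finally $N_n\ge z^{-n}$ by submultiplicativity, so $N(r)\to\infty$ as $r\uparrow z$. ∎

The admissible pairs over a fixed alphabet form a compact set. By Lemma 1 and Hurwitz's theorem, $z(a,b)$ is continuous on it.

For words $u,v$ of lengths $q,p$ we have
$$(u^-b)(r)=u^\infty(r)-r^qD_{u^\infty,b}(r),\qquad (v^+a)(r)=v^\infty(r)+r^pD_{a,v^\infty}(r).$$
Therefore
$$\begin{gathered}D_{u^-b,\,b}=(1-r^q)D_{u^\infty,b},\qquad D_{a,\,v^+a}=(1-r^p)D_{a,v^\infty},\\ D_{u^-v^\infty,\,v^+u^\infty}=(1-r^p-r^q)D_{u^\infty,v^\infty}.\end{gathered}\tag{1}$$

The next lemma is a variant of one in [KKLL, Section 3].

**Lemma 2.** *Suppose $a\le\sigma^na<b$ and $\sigma^nb\le b$ for all $n$. Suppose there is a least $m$ with $\sigma^mb\le a$, and put $v=b_1\ldots b_m^-$. Then $v^\infty$ is the largest element of $Y=\{x:a\le\sigma^nx<b\ \forall n\}$.*

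*Proof.* For $0\le k<m$ we have $\sigma^kb>a$. It follows that $b_{k+1}\ldots b_m>a_1\ldots a_{m-k}$, because equality would give $\sigma^mb>\sigma^{m-k}a\ge a$. In particular $b_m\ge1$.

No $x\in Y$ contains $b_1\ldots b_m$, since this word would be followed by a sequence smaller than $\sigma^mb\le a$. So every block of length $m$ in $x$ is at most $v$, and $x\le v^\infty$. This applies to all shifts of $a$. Hence for $0\le k<m$,
$$a\le b_{k+1}\ldots b_m^-\,v^\infty<\sigma^kb\le b.$$
Thus $v^\infty\in Y$. ∎

Suppose $a\in X(a,b)$, $\sigma^n b\le b$ for all $n$, and $b\notin X(a,b)$. Then the hypotheses of Lemma 2 hold and $Y=X(a,b)$. So in this case $\max X(a,b)=v^\infty$.

**Lemma 3.** *Let $(a,b)$ be admissible with $z=z(a,b)<1$. Let $\tilde a\ge a$ satisfy $\tilde a\in X(\tilde a,b)$. Put $\tilde b=\max X(\tilde a,b)$ and $\varepsilon=\tilde a(z)-a(z)$. Then*
$$0\le\varepsilon\le D_{\tilde a,\tilde b}(z)\le\frac{\varepsilon}{1-z}.$$

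*Proof.* Since $D_{a,b}(z)=0$, we have $D_{\tilde a,\tilde b}(z)=\varepsilon+(b(z)-\tilde b(z))$. Both terms are nonnegative by Lemma 1. If $\tilde b\neq b$, then $\tilde b=(b_1\ldots b_m^-)^\infty$ with $m\ge 1$ and $\sigma^mb\le\tilde a$. By Lemma 1 again,
$$b(z)-\tilde b(z)=z^m\big(1+(\sigma^mb)(z)-\tilde b(z)\big)\le z^mD_{\tilde a,\tilde b}(z).$$
This gives the upper bound. ∎

## 3. The multiplicity of the leading zero

### The linear model

Let $(a,b)$ be admissible with $z=z(a,b)<1$. Put $\lambda=1/z$, $c=a(z)$ and $\Omega=[c,c+1]$.

A *coding* of $\xi\in\Omega$ is a bounded integer sequence $x$ with $x(z)=\xi$ whose *orbit* $\big((\sigma^nx)(z)\big)_{n\ge0}$ stays in Ω. By Lemma 1, every element of $X(a,b)$ is a coding, and $b$ codes $c+1$.

Since $(\sigma x)(z)=\lambda x(z)-x_1$, codings correspond to orbits of the map $f(\xi)=\lambda\xi \bmod 1$ on Ω. The only ambiguity occurs when $\lambda\xi\equiv c \pmod 1$. The orbit may then go to $c$, or it may go to $c+1$ using a digit smaller by one.

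Let $f_+$ always choose $c$ and let $f_-$ always choose $c+1$. The largest coding of a point follows $f_+$, and the smallest follows $f_-$.

If codings $x>y$ first differ at index $n$, then $x(z)-y(z)\ge z^n(1+c-(c+1))=0$. So codings of distinct points are ordered as the points are.

Let $a^\circ$ be the largest coding of $c$, and $b^\circ$ the smallest coding of $c+1$. Then $a\le a^\circ<b^\circ\le b$. All $f_+$-codings of points of $[c,c+1)$, and all $f_-$-codings of points of $(c,c+1]$, lie in
$$X^\circ:=X(a^\circ,b^\circ)\subset X(a,b).$$
In particular $(a^\circ,b^\circ)$ is admissible. Its determinant vanishes at $z$, so Lemma 1 and the inclusion give $z(a^\circ,b^\circ)=z$.

If the $f_+$-orbit of $c$ never returns to $c$, then $a^\circ$ is not periodic and is the only coding of $c$. Otherwise $a^\circ=u^\infty$, where $q=|u|$ is the first return time, and the smallest coding of $c$ is $u^-b^\circ$.

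Symmetrically, either $b^\circ$ is not periodic and is the only coding of $c+1$, or $b^\circ=v^\infty$ with first return time $p=|v|$. In the latter case the largest coding of $c+1$ is $v^+a^\circ$.

**Lemma 4.** *If $a^\circ$ and $b^\circ$ are periodic with least periods $q$ and $p$, then $z^p+z^q\le1$.*

*Proof.* Let $P_+$ be the $f_+$-cycle of $c$, let $P_-$ be the $f_-$-cycle of $c+1$, and put $P=P_+\cup P_-$. Then $f_\pm(P)\subset P$. Let $P_n$ be the finite set of points whose orbit meets $P$ at some time $\le n$. The map $f^n$ sends each component of $\Omega\setminus P_n$ affinely, with slope $\lambda^n$, onto a component of $\Omega\setminus P$.

Let $\xi'=\min P_-$ and let ξ be the largest point of $P$ below $\xi'$. Then $\xi\in P_+$, and $U=(\xi,\xi')$ is a component of $\Omega\setminus P$.

Since $f_+^q\xi=\xi$, the component of $\Omega\setminus P_q$ with left endpoint ξ is mapped onto $U$. It is therefore $U_+=(\xi,\xi+z^q|U|)$. Likewise $U_-=(\xi'-z^p|U|,\xi')$ is a component of $\Omega\setminus P_p$.

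The sets $P_n$ increase with $n$, so $U_+$ and $U_-$ are nested or disjoint. If they were nested, the larger one would be all of $U$, which is impossible. So they are disjoint, and $z^p+z^q\le1$. ∎

**Proposition 5.** *The zero $z$ of $D_{a,b}$ is simple unless*
$$a^\circ=u^\infty,\quad b^\circ=v^\infty,\quad a=u^-v^\infty,\quad b=v^+u^\infty,\quad z^p+z^q=1,\tag{2}$$
*where $q=|u|$ and $p=|v|$ are the least periods. If (2) holds, the zero is exactly double.*

We call a pair satisfying (2) a *resonant pair*.

*Proof.* Let $\xi_k=(\sigma^ka)(z)$ and $\xi'_k=(\sigma^kb)(z)$. Consider the function of bounded variation
$$g=\sum_{k\ge0}z^k\big(1_{[c,\xi_k')}-1_{[c,\xi_k)}\big).$$
It satisfies
$$\int_\Omega g=\sum_{i\ge1} i(b_i-a_i)z^i=-zD'_{a,b}(z).$$
Let $L\varphi(y)=z\sum_{f\xi=y}\varphi(\xi)$. This operator is positive and preserves integrals. Counting preimages gives, almost everywhere,
$$L\big(1_{[c,\xi_k')}-1_{[c,\xi_k)}\big)=z\big(b_{k+1}-a_{k+1}+1_{[c,\xi_{k+1}')}-1_{[c,\xi_{k+1})}\big).$$
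The term $k=0$ of $g$ equals 1, and $b(z)-a(z)=1$. Hence $Lg=g$.

Assume now that $z$ is a multiple zero, so that $\int g=0$.

*Step 1: $g=0$ almost everywhere.* Otherwise the positive and negative parts $g^\pm$ are both nonzero. We have $Lg^\pm\ge g^\pm$ with equal integrals, so $Lg^\pm=g^\pm$.

View Ω as a circle. As $g$ has bounded variation, there is an open arc on which $g>0$ a.e. If such an arc does not contain $c$, then $g>0$ a.e. on its image. The image cannot have full measure, so it is an arc λ times as long. Iterating, we find an open arc containing $c$ on which $g>0$ a.e. The same argument applies to $-g$, a contradiction.

*Step 2: visits to the endpoints.* For $j=0,1$ put
$$A_j=\sum_{k:\ \xi_k=c+j}z^k,\qquad A_j'=\sum_{k:\ \xi'_k=c+j}z^k .$$
The one-sided limits of $g$ at $c$ and $c+1$ are $A_0-A_0'$ and $A_1'-A_1$. Both vanish by Step 1. The terms $k=0$ then give
$$A_0'=A_0\ge1,\qquad A_1=A_1'\ge1.$$
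So the orbit of $a$ visits $c+1$ and the orbit of $b$ visits $c$. Hence $a^\circ=u^\infty$ and $b^\circ=v^\infty$ are periodic.

After a visit to $c$, the next visit to $\{c,c+1\}$ comes $q$ steps later. After a visit to $c+1$, it comes $p$ steps later. Thus $A_0+A_1=1+z^qA_0+z^pA_1$. By Lemma 4,
$$1=(1-z^q)A_0+(1-z^p)A_1\ge2-z^p-z^q\ge1 .$$
Therefore $z^p+z^q=1$ and $A_0=A_1'=1$. So the orbit of $a$ never returns to $c$, and the orbit of $b$ never returns to $c+1$. This is (2).

Conversely, assume (2). The pair $(a^\circ,b^\circ)$ has the same linear model and is not resonant. By the above, $z$ is a simple zero of $D_{a^\circ,b^\circ}$. By (1), it is a double zero of $D_{a,b}$. ∎

**Lemma 6.** *Let $\mathcal P$ be a compact set of admissible pairs, all with $z(a,b)<1$. Let $\mu=2$ if $\mathcal P$ contains a resonant pair, and $\mu=1$ otherwise. There is κ>0 such that*
$$\kappa(z-r)^\mu\le D_{a,b}(r)\le\kappa^{-1}(z-r)$$
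*for all $(a,b)\in\mathcal P$ and $0\le r\le z=z(a,b)$.*

*Proof.* The upper bound holds because the derivatives are uniformly bounded on $[0,\max_{\mathcal P}z]$.

If the lower bound fails, there are pairs in $\mathcal P$ with determinants $D_n$ and leading zeros $z_n$, and points $r_n<z_n$, such that $D_n(r_n)/(z_n-r_n)^\mu\to0$. Pass to a subsequence along which the pairs and the $r_n$ converge. If $z$ is the leading zero of the limit pair, then $z_n\to z$ and $r_n\to z$.

Let $k\le\mu$ be the multiplicity of $z$. By Hurwitz's theorem and the minimum principle, on a small disc around $z$ and for large $n$,
$$D_n(r)=G_n(r)\prod_{j=1}^k(r-\zeta_{n,j}),$$
with $|G_n|$ uniformly bounded below. By Lemma 1, $|\zeta_{n,j}|\ge z_n$, so $|r_n-\zeta_{n,j}|\ge z_n-r_n$. This is a contradiction. ∎

## 4. Survivor sets and joint continuity

The pair $(0^\infty,\alpha)$ is admissible, and $\Sigma=X(0^\infty,\alpha)$ is the β-shift. Its linear model has $z=1/\beta$ and $c=0$. Put
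$$X_t=\{x\in\Sigma:\pi(\sigma^nx)\ge t\ \ \forall n\}.$$
If $x<y$ in $X_t$ first differ at index $n$, then
$$t\beta^{-n}\le\pi(y)-\pi(x)\le\beta^{1-n}.\tag{3}$$
So for $t>0$ the map π is strictly increasing on $X_t$.

The sets $\pi(X_t)$ and $K(t)$ differ by a countable set. We use the known formula [KKLL, AK2]
$$\eta(t)=h(X_t)/\log\beta,$$
with the convention $h(\emptyset)=0$.

When $X_t\neq\emptyset$, let $a_t=\min X_t$ and $b_t=\max X_t$. This pair is admissible, and $X_t=X(a_t,b_t)=X(a_t,\alpha)$. Write $D_t$ for its determinant and $z_t=z(a_t,b_t)=\beta^{-\eta(t)}$. We record three facts.

* **(F1)** Either $b_t=\alpha$ or $b_t$ is periodic. This follows from Lemma 2.
* **(F2)** If $y\in\Sigma\setminus\{0^\infty\}$ and $y\le\sigma^ny$ for all $n$, then $y=a_{\pi(y)}$. This follows from (3).
* **(F3)** If $s<t$ and $\eta(t)>0$, then $X_t=X(a_t,b_s)$, so Lemma 3 gives
$$0\le a_t(z_s)-a_s(z_s)\le D_t(z_s)\le\frac{a_t(z_s)-a_s(z_s)}{1-z_s}.$$

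Taking $s=0$ in (F3) gives $D_t(1/\beta)\ge t$. Hence $\eta(t)<1$ for $t>0$.

**Proof of Theorem D.** We display the dependence on β. For $t>0$, the set $X_{\beta,t}$ consists of all bounded integer sequences with $t\le(\sigma^nx)(1/\beta)\le1$ for all $n$. Indeed, such a sequence is an $f_-$-coding in the model of Σ.

By compactness, for each $k$ and all $(\beta',t')$ close enough to $(\beta,t)$, every word of length $k$ of $X_{\beta',t'}$ is a word of $X_{\beta,t}$. Since $h=\inf_k\frac1k\log N_k$, this gives upper semicontinuity for $t>0$. At $t=0$ it is trivial.

For lower semicontinuity assume $h(X_{\beta,t})=\log\lambda>0$, and use the linear model of $(a_t,b_t)$. Fix a large $n$. Let $F$ be the finite set of points whose orbit meets $\{c,c+1\}$ at a time $\le n$. Divide Ω into closed cells of equal length δ, each containing at most one point of $F$.

Each cell $Q$ contains a closed interval $Q'$ of length $\delta/4$ at distance at least $\delta/8$ from $F\cup\partial Q$. The map $f^n$ is affine on $Q'$, and $f^n(Q')$ contains at least $\lambda^n/4-2$ cells.

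Let $Y\subset X_{\beta,t}$ be the subshift of codings whose orbits stay at distance at least $\delta/8$ from $\{c,c+1\}$. Every infinite chain of cells with $Q_{i+1}\subset f^n(Q_i')$ yields an element of $Y$. A chain $Q_0,\dots,Q_j$ is determined by $Q_j$ and the first $nj$ digits. Hence
$$h(Y)\ge\tfrac1n\log(\lambda^n/4-2).$$

The set $\pi(Y)$ is a compact subset of $(t,1)$. For $t>0$ this follows from (3), since $a_t,b_t\notin Y$. For $t=0$ it holds by construction. So $Y\subset X_{\beta',t'}$ for all nearby $(\beta',t')$. Letting $n\to\infty$ completes the proof. ∎

## 5. Plateaus and resonant points

**Lemma 7.** *Let $u$ be β-Lyndon with $t=\pi(u^\infty)<\tau$. Put $\hat b=\hat b_u$, $y=u^-\hat b$ and $s=\pi(y)$. Then $(u^\infty,\hat b)$ is admissible and $z(u^\infty,\hat b)=z_t$. Moreover $y=a_s$, $s<t$, and η is constant on $I_u=[s,t]$.*

*Proof.* By (F2), $a_t=u^\infty$. Let $q=|u|$. We distinguish the two cases in the definition of $\hat b$:

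* Case 1: $\hat b=\alpha$.
* Case 2: $\hat b=v^\infty$ with $v=\alpha_1\ldots\alpha_m^-$.

The pair $(u^\infty,\hat b)$ is admissible, by definition in Case 1 and by Lemma 2 in Case 2. Also $b_t=\hat b$, unless we are in Case 2 and $b_t=\alpha=v^+u^\infty$. In that event $D_t=(1-r^m)D_{u^\infty,\hat b}$ by (1). So $z(u^\infty,\hat b)=z_t$ in all cases.

A Lyndon word satisfies $u_{k+1}\ldots u_q>u_1\ldots u_{q-k}$ for $0<k<q$. Since $\hat b$ is at least every shift of $u^\infty$, we get
$$y<u^\infty\le\sigma^ky\le\alpha\qquad(k\ge1).$$
Thus $y=a_s$ by (F2), and $s<t$ by (3).

In Case 1, $(y,\alpha)$ is admissible and $D_s=(1-r^q)D_t$ by (1). So $z_s=z_t$.

In Case 2 put $b^*=v^+u^\infty\ge\alpha$. All shifts of $b^*$ are at least $u^\infty$. They are also at most $b^*$. This is clear for $\sigma^kb^*$ with $k\ge m$. For $0<k<m$ it follows from $\alpha_{k+1}\ldots\alpha_m\le\alpha_1\ldots\alpha_{m-k}$ and $u^\infty\le\sigma^{m-k}b^*$. So $(y,b^*)$ is admissible, $X_s\subset X(y,b^*)$, and
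$$D_{y,b^*}=(1-r^q-r^m)D_{u^\infty,v^\infty}.$$
In the linear model of $(u^\infty,v^\infty)$ the two endpoints are periodic, with periods at most $q$ and $m$. Lemma 4 gives $z_t^q+z_t^m\le1$. Hence $D_{y,b^*}$ has no zero in $(0,z_t)$, and $z_s\ge z(y,b^*)\ge z_t$. So $z_s=z_t$. ∎

**Proposition 8.** *Let $[t_-,t_+]\subset(0,\tau)$ be a level set of η, possibly a single point.*

* *All pairs $(a_t,b_t)$ with $t\in[t_-,t_+]$ have the same linear model.*
* *We have $a_{t_+}=a^\circ$ and $\pi(a_{t_\pm})=t_\pm$.*
* *If $t_-<t_+$, then $a^\circ=u^\infty$ with $u$ β-Lyndon, $a_{t_-}=u^-b^\circ$, and $[t_-,t_+]=I_u$.*

*Proof.* On the level set $z_t=z$ is constant. By (F3), so is $c=a_t(z)$.

The subshift $X^\circ\subset X_{t_+}$ has the same entropy as $X_{t_+}$ and lies in $X_{\pi(a^\circ)}$. Thus
$$t_+\le\pi(a_{t_+})\le\pi(a^\circ)\le t_+,$$
and $a_{t_+}=a^\circ$ by (3).

For $s<t_-$ we have $X_s\ne X_{t_-}$, so $\pi(a_s)<t_-$. As $s\uparrow t_-$, the compact sets $X_s$ decrease to $X_{t_-}$, so $a_s\to a_{t_-}$. Hence $\pi(a_{t_-})=t_-$.

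Suppose $t_-<t_+$. Then $a_{t_-}$ and $a^\circ$ are different codings of $c$, so $a^\circ=u^\infty$ with $u$ primitive. The shifts of $u^\infty$ lie in $[a^\circ,b^\circ)$, and $t_+>0$. So $u$ is β-Lyndon.

By Lemma 7, $\hat b_u$ lies in $X_{t_+}$ and codes $c+1$. The only coding of $c$ in $X_{t_+}$ is $u^\infty$. No shift of $\hat b_u$ equals $u^\infty$. In Case 1 this holds by definition. In Case 2 the periodic sequence $\hat b_u$ would otherwise be a shift of $a^\circ$, whose orbit avoids $c+1$. So the orbit of $\hat b_u$ avoids $c$, and $\hat b_u=b^\circ$.

Thus $y=u^-\hat b_u$ is the smallest coding of $c$, and $y\le a_{t_-}$. By Lemma 7, $y=a_s$ for some $s\ge t_-$. Hence $y=a_{t_-}$ and $I_u=[t_-,t_+]$. ∎

**Proof of Theorem C.** The level set of the value 1 is $\{0\}$. By Proposition 8, every nondegenerate level set in $[0,\tau)$ is some $I_u$. By Lemma 7, every $I_u\subset[0,\tau)$ lies in such a level set. ∎

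**Lemma 9.**

(a) *A point $t\in[0,\tau)$ is resonant if and only if $(a_t,b_t)$ is a resonant pair. In that case $t<t^*$, and $[t,t^*]$ is a level set of η.*

(b) *Suppose $t_n\to t<\tau$ and $(a_{t_n},b_{t_n})$ converges to a resonant pair. Then $t$ is resonant.*

*Proof.* (a) If $t$ is resonant, then $(a_t,b_t)=(u^-v^\infty,v^+u^\infty)$ by (R1) and (F2). By (R2) and (1), $z_t$ is a multiple zero. So the pair is resonant by Proposition 5.

Conversely, suppose $(a_t,b_t)$ satisfies (2). Neither sequence is periodic, since neither orbit returns to its starting point. So $t>0$, and $b_t=\alpha$ by (F1). Since $a_t\ne a^\circ$, Proposition 8 gives $t<t_+$ and $a_t=u^-b^\circ=a_{t_-}$. Hence $t\le\pi(a_t)=t_-$, so $t=t_-=\pi(a_t)$. This proves (R1) and (R2).

The proper shifts of $\alpha=v^+u^\infty$ follow $f_+$, so they lie in $X^\circ$. One of them is $u^\infty$. Therefore $t^*=\pi(u^\infty)=t_+$.

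(b) The limit pair $(a,b)$ has $a,b\in X_t$, and $z(a,b)=z_t$ by continuity. Since $b(z_t)-a(z_t)=1$, it has the same linear model as $(a_t,b_t)$. By (2), $a$ is the smallest coding of $c$ and $b$ is the largest coding of $c+1$. As $a_t\le a$ and $b\le b_t$, the two pairs coincide. Now apply (a). ∎

**Example 10.** For $k\ge1$ take $u=0^{k+1}1$ and $v=10^k$. Then
$$v^+u^\infty=10^{k-1}1(0^{k+1}1)^\infty,\qquad u^-v^\infty=0^{k+2}(10^k)^\infty .$$
Comparing runs of zeros shows that $(u^-v^\infty,v^+u^\infty)$ is admissible. In particular $v^+u^\infty$ dominates its shifts and does not end in $0^\infty$. So it equals α for some $\beta\in(1,2)$ [KKLL, Lemma 2.1]. For $t=\pi(u^-v^\infty)$, formula (1) gives
$$D_t(r)=\frac{(1-r)(1-r^{k+1}-r^{k+2})^2}{(1-r^{k+1})(1-r^{k+2})}.$$
Its only zero in $(0,1)$ is double, so $t$ is resonant.

For $k=1$, the base $\beta\approx1.7221$ is the largest root of $\beta^4-\beta^3-\beta^2-\beta+1$. Here $t=1/(\beta^4-\beta^2)$ and $\eta(t)\approx0.517$. This point lies in $E$ and satisfies $t<t^*$, yet by Theorem A its Hölder exponent is $\eta(t)/2$.

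## 6. Proofs of Theorems A and B

Part (1) of Theorem A follows from (R1), Lemma 9(a) and Example 10.

Below, $C$ denotes constants that may change from line to line. Since $z_t=\beta^{-\eta(t)}$, the quantities $|z_s-z_t|$ and $|\eta(s)-\eta(t)|$ are comparable.

### Proof of A(2)

Let $s<t$ in $J$ with $\eta(s)>\eta(t)$. Replacing $t$ by the left endpoint of its level set, we may assume $\pi(a_t)=t$.

Apply Lemma 6 to the closure of $\{(a_{t'},b_{t'}):t'\in J\}$. By Lemma 9, this closure contains a resonant pair exactly when $J$ contains a resonant point. With (F3) we obtain
$$(z_t-z_s)^\mu\le C\big(a_t(z_s)-a_s(z_s)\big).\tag{4}$$

If $s=0$, the right side is $Ct$, as required. Applying this on a short interval at 0 with no resonant point shows that
$$z_s-1/\beta\le Cs\qquad(0\le s<\tau).\tag{5}$$

Now let $s>0$. Let $n$ be the first index at which $a_s$ and $a_t$ differ, and write $a_t(r)-a_s(r)=r^nG(r)$. By (3) and $\pi(a_s)\ge s$,
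$$s\le G(1/\beta)\le\beta,\qquad\beta^{-n}G(1/\beta)\le t-s .$$
The derivative of $G$ is bounded on $[0,z_{\max J}]$, uniformly in $s$ and $t$. So (5) gives
$$G(z_s)\le G(1/\beta)+Cs\le C\,G(1/\beta)\le C\,G(1/\beta)^{\eta(s)}.$$
Since $z_s^n=\beta^{-n\eta(s)}$, the right side of (4) is at most $C(t-s)^{\eta(s)}$. ∎

### Proof of A(3)

Finiteness follows from A(2). For $t=0$, Lemma 6 and $D_s(1/\beta)\ge s$ give $z_s-z_0\ge\kappa s$ for small $s$, which is the lower bound.

Now let $t\in S\setminus\{0,t^*,\tau\}$. Put $a=a_t$ and $z=z_t$, and use the linear model at $t$. The point $t$ is an endpoint of its level set. By Proposition 8, $\pi(a)=t$, and $a$ is either $a^\circ$ or $u^-b^\circ$. So the orbit $\xi_n=(\sigma^na)(z)$ follows $f_+$ throughout or $f_-$ throughout.

Define closed intervals, as in a Hofbauer tower, by
$$H_1=\Omega,\qquad H_{n+1}=(\lambda H_n-a_{n+1})\cap\Omega .$$
By induction, $H_n$ contains $\xi_n$ together with a one-sided neighbourhood: on the right in the $f_+$ case and on the left in the $f_-$ case. In particular $H_n$ is nondegenerate. It follows that its left endpoint $\ell_n$ lies in the $f_+$-orbit of $c$, and its right endpoint lies in the $f_-$-orbit of $c+1$.

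**Claim.** $\limsup|H_n|>0$.

Suppose $|H_n|\to0$. Then $\lambda H_n-a_{n+1}\not\subset\Omega$ for infinitely many $n$, since otherwise the lengths would grow. For these $n$, the interval $\lambda H_n-a_{n+1}$ has $c$ or $c+1$ in its interior. If $a^\circ$ were periodic, its left endpoint would take finitely many values, which would bound these lengths from below.

So $a^\circ$ is not periodic. Then $a=a^\circ$ is the only coding of $c$, and $\xi_n>c$ for $n\ge1$. By induction $\xi_n>\ell_n$. The difference $\xi_n-\ell_n$ is multiplied by λ at each step unless $\ell_{n+1}=c$. Hence $\ell_n=c$ infinitely often, and the $f_-$-orbit of $c+1$ accumulates at $c$.

Thus $b^\circ$ is not periodic. So $b_t=b^\circ$, and $b_t=\alpha$ by (F1). Some limit point of $(\sigma^n\alpha)$ codes $c$, and so equals $a$. Since $\alpha\in X_t$, this gives $t^*=\pi(a)=t$, a contradiction. The claim is proved.

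Choose δ>0 such that $|H_n|>2\delta$ for infinitely many $n$, and take such an $n$ large. Pick ξ in the interior of $H_n$ with $|\xi-\xi_n|\ge\delta$. Let $w$ be its $f_+$-coding, and put
$$y=a_1\ldots a_nw,\qquad s=\pi(y).$$
For $1\le k\le n$ the point $(\sigma^ky)(z)$ is interior to $H_k$. So $\sigma y$ is an $f_+$-coding, and $\sigma y\in X_t$. Also $y<b_t$ for large $n$, so $y\in\Sigma$. Since $w$ and $\sigma^na$ are distinct elements of $X_t$, we have $0<|s-t|\le\beta^{-n}$.

*Case $y>a$.* This case does not occur when $t$ is resonant. Indeed, then $\xi_q=c+1$, so $\xi_n$ is the right endpoint of $H_n$ for all $n\ge q$. Thus $\mu(t)=1$.

Here $y\in X_t$, $s>t$, and $a_s\ge y$ by (3). Lemma 6, (F3) and Lemma 1 give
$$C(z_s-z)\ge D_s(z)\ge a_s(z)-a(z)\ge y(z)-a(z)\ge\delta z^n .$$

*Case $y<a$.* Here $s<t$, and $y=a_s$ by (F2). By A(2), $z-z_s=O(z^{n/2})$, so $z_s^n/z^n\to1$. The zero $z$ of $D_t$ has multiplicity $\mu(t)$. For large $n$, (F3) therefore gives
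$$C(z-z_s)^{\mu(t)}\ge D_t(z_s)\ge z_s^n\big((\sigma^na)(z_s)-w(z_s)\big)\ge\tfrac\delta4z^n .$$

Finally $z^n=\beta^{-n\eta(t)}\ge|s-t|^{\eta(t)}$. In both cases we obtain
$$|\eta(s)-\eta(t)|\ge C^{-1}|s-t|^{\eta(t)/\mu(t)}$$
along a sequence $s\to t$. ∎

### Proof of A(4)

The lower bound follows from A(2) on shrinking neighbourhoods of $t$. At $t=\tau$ it is trivial.

Suppose η is γ-Hölder near $t\in S$. By A(3), $\gamma\le\eta(t')/\mu(t')$ for all $t'\in S\setminus\{t^*,\tau\}$ near $t$. If $t$ is resonant, take $t'=t$. Otherwise let $t'\to t$. This is possible because η is continuous, so $S$ has no isolated points. ∎

### Proof of Theorem B

We have $B\cap[t_0,t_1]\subset E\cap[t_0,t_1]\subset K(t_0)$, which gives the upper bound.

Let $\eta(t_1)<d<\eta(t_0)$. Choose a compact interval $J\subset[t_0,t_1]$ with no resonant point, on which η is nonconstant and at least $d$. By A(2), η is $d$-Hölder on $J$.

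The right endpoint of each level set with positive value belongs to $B$. So $\eta(B\cap J)$ contains the interior of the interval $\eta(J)$. Consequently
$$1=\dim_H\eta(B\cap J)\le\frac1d\dim_H(B\cap J).$$
Letting $d\uparrow\eta(t_0)$ completes the proof. ∎
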